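\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability of non-central Funk transforms]{Sharp stability and injectivity for families of non-central Funk transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of a function on the unit sphere from its integrals over sections by $k$-planes through finitely many centers. For every pair of centers we find the exact range of Sobolev spaces in which the recovery is unique and the exact range in which it is stable. For an arbitrary finite set of centers we determine the stable range in terms of the group generated by the associated symmetries of the sphere and its critical exponent. In one case, tied to the spectral gap problem, the answer is exact for algebraic centers and holds up to a logarithm otherwise. For any finite set of exterior centers we also find the exact range of injectivity, distributions included.
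\end{abstract}

\maketitle

\section{Introduction}

The Funk transform assigns to a function on $S^{n-1}\subset\R^n$ its integrals over the sections by $k$-planes through the origin. It annihilates odd functions, and on even ones it gains exactly $(k-1)/2$ derivatives \cite{St}.

Moving the common point of the planes to $a\notin S^{n-1}$ gives the shifted transform $F_a$. Its kernel and inversion are described in \cite{Q,AR1} for interior centers and in \cite{AR2} for exterior ones. One center never determines the function. Agranovsky and Rubin \cite{AR1} showed that two interior centers determine a continuous function. Agranovsky \cite{A} then treated all pairs: $(F_a,F_b)$ is injective on $C(S^{n-1})$ exactly when a billiard-like map of the sphere is not periodic. He also asked how larger sets of centers are governed by the group generated by the symmetries about them.

These theorems give no bound for a function in terms of its data. Here we ask when such a bound holds in the Sobolev space $H^s$, for any real $s$ and any finite set of centers. The injective pairs of \cite{A} turn out to form three classes with quite different behavior. For larger sets, stability holds, as a rule, when
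\[
s>\frac{n+1-\delta}{2}-k,
\]
where $\delta$ is the critical exponent of the group. We identify the exceptions and decide what happens at and below this threshold. The only gap in the classification is a logarithmic factor for certain sets with transcendental coordinates.

The main observation is that an instability produces a conformal measure, in the sense of Patterson and Sullivan \cite{P,S1}, whose dimension is prescribed by $s$. The converse uses amenability of the boundary action \cite{Z} and a localization along orbits, familiar from the theory of weighted shift operators \cite{AL}. Elements of the common kernel are automorphic distributions. For geometrically finite groups, the exponent above occurs in the lower bounds of Bunke and Olbrich \cite{BO} for the regularity of such distributions supported on the limit set.

\section{Statement of the problem, main results and plan}

\subsection{Notation}
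Fix $1\le k<n$ and put $S=S^{n-1}$, $d=n-1$, $m=k-1$. The open unit ball $B^n$ is regarded as the Klein model of hyperbolic space, with distance $\dist$, Laplacian $\Delta_h$ and isometry group $\Aut(B^n)$. We write $r(y)=\dist(0,y)$ and $|g|=r(g0)$. The norm of $H^s=H^s(S)$ is $\|f\|_s=\|\Lambda^sf\|_{L^2}$, where $\Lambda=(1-\Delta_S)^{1/2}$. Throughout, $\alpha$ and $s$ are related by
\begin{equation}\label{alpha}
\alpha=d-2m-2s=n+1-2k-2s .
\end{equation}

\subsection{The problem}
For $a\notin S$ and a $k$-plane $E\ni a$, let $F_af(E)$ be the integral of $f$ over $S\cap E$. Let $\tau_ax$ be the second point where the line through $x\in S$ and $a$ meets $S$, and
\[
W_af(x)=\Big(\frac{|1-|a|^2|}{|x-a|^2}\Big)^{k-1}f(\tau_ax).
\]
In Section \ref{S:data} we extend $F_a$ to distributions and check that its kernel is still $\{f:W_af=-f\}$, as in \cite{A}. We measure the data in the norm of the range $F_aH^s$:
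\[
\|F_af\|_{(s)}=\inf\{\|h\|_s:\ F_ah=F_af\}.
\]
By Lemma \ref{L:data}, this norm is dominated by an explicit Sobolev norm of the data of order $s+(k-1)/2$, and for $|a|<1$ the two are equivalent.

Let $A\subset\R^n\setminus S$ be finite and nonempty, and $F_A=(F_a)_{a\in A}$. We call $F_A$ \emph{stable on $H^s$} if
\[
\|f\|_s\le C\sum_{a\in A}\|F_af\|_{(s)},\qquad f\in H^s .
\]
Thus stability means that $F_A$ is injective and that combining the centers costs no further derivatives.

\medskip
\noindent{\bf Question.} {\it For which $A$ and $s$ is $F_A$ injective on $H^s$, and for which is it stable?}

\subsection{Main results}
We begin with pairs. Let $L_{a,b}$ be the line through $a\ne b$. If it misses $\overline{B^n}$, the rotation number of \cite{A} is
\[
\kappa=\frac1\pi\arccos\frac{\langle a,b\rangle-1}{\sqrt{(1-|a|^2)(1-|b|^2)}} .
\]

\begin{theorem}\label{T:pair}
Put $s_0=\frac{n+1}2-k$.
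\begin{enumerate}[\rm(i)]
\item If $L_{a,b}$ meets $B^n$ and $\langle a,b\rangle\ne1$, then $(F_a,F_b)$ is injective on $H^s$ if and only if $s\ge s_0$, and stable if and only if $s>s_0$.
\item If $L_{a,b}$ is tangent to $S$, then $(F_a,F_b)$ is injective on $H^s$ if and only if $s\ge s_0-\frac14$. It is stable for no $s$.
\item If $L_{a,b}$ misses $\overline{B^n}$ and $\kappa$ is irrational, then $(F_a,F_b)$ is injective on distributions and is stable for no $s$. For $\sigma\ge0$, the estimate
\[
\|f\|_s\le C\big(\|F_af\|_{(s+\sigma)}+\|F_bf\|_{(s+\sigma)}\big),\qquad f\in C^\infty(S),
\]
holds if and only if $\inf\{q^\sigma|q\kappa-p|:\ p\in\mathbb Z,\ q\in\mathbb N\}>0$.
\item In all other cases the common kernel contains a nonzero smooth function.
\end{enumerate}
\end{theorem}

For general $A$, let $G\subset\Aut(B^n)$ be the group generated by the $\tau_a$, $a\in A$. A product of an even or odd number of generators is an \emph{even} or \emph{odd word}. An \emph{odd relation} is an odd word equal to the identity. If there is none, $\chi(\tau_a)=-1$ defines a character $\chi$ of $G$.

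If the orbit $G0$ is unbounded, choose $\OO\subset G$ so that the points $g0$, $g\in\OO$, are distinct and form a maximal $1$-separated subset of the orbit. Put
\[
\delta=\inf\Big\{\beta:\ \sum_{g\in\OO}e^{-\beta|g|}<\infty\Big\}\in[0,d],
\qquad s(A)=\frac{n+1-\delta}2-k .
\]
For discrete $G$ this $\delta$ is the usual critical exponent. The inequality $s>s(A)$ means $\alpha<\delta$.

We identify $\Aut(B^n)$ with the time-preserving Lorentz group of $\R^{1,n}$. For a nondegenerate subspace $V\subset\R^{1,n}$, let $L_V$ be the identity component of the subgroup fixing $V^\perp$ pointwise.

\begin{definition}
The set $A$ is \emph{polar} if $G$ fixes a point $p\in\overline{B^n}$, that is, if every $a\in A$ satisfies $a=p$ or $\langle a,p\rangle=1$.

The set $A$ is \emph{rigid} if, for some $V$ of signature $(0,3)$ or $(1,j)$ with $j\ge2$, the even words lying in $L_V$ are dense in $L_V$ and some odd word fixes $V^\perp$ pointwise.
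\end{definition}

A non-polar set has unbounded orbits. If $G$ is discrete, $A$ is not rigid. If $G$ is \emph{dense}, meaning that its closure contains the identity component of $\Aut(B^n)$, then $A$ is rigid.

\begin{theorem}\label{T:main}
Let $A$ be any finite set of centers.
\begin{enumerate}[\rm(i)]
\item If $A$ is not polar, $F_A$ is stable on $H^s$ for every $s>s(A)$.
\item If there is an odd relation, $F_A$ is stable for every $s$.
\item Suppose that there is no odd relation and that $A$ is not rigid.
\begin{enumerate}[\rm(a)]
\item If $A$ is polar, $F_A$ is stable for no $s$.
\item If $A$ is not polar and $G$ is not a cocompact lattice, $F_A$ is stable if and only if $s>s(A)$.
\item If $G$ is a cocompact lattice, $F_A$ is not stable at $s=s(A)=1-k$. For $s<1-k$ it is stable if and only if the equation $\Delta_hu+(k-1)(n-k)u=0$ has no nonzero solution in $B^n$ with $u\circ\tau_a=-u$ for all $a\in A$.
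\end{enumerate}
\item Suppose that $A$ is rigid. If the centers have algebraic coordinates, $F_A$ is stable for every $s$. Without this assumption, for every $s$ there is $C$ such that
\begin{equation}\label{log}
\|f\|_s\le C\Big(\log\frac1\eps\Big)^{C}\sum_{a\in A}\|F_af\|_{(s)}+\eps\|f\|_{s+1},
\qquad 0<\eps<\tfrac13 ,
\end{equation}
and if $G$ is dense, $F_A$ is stable for every $s\ne1-k$.
\end{enumerate}
\end{theorem}

For exterior centers we also obtain the exact range of injectivity. If $G$ is finite, the kernel contains smooth functions, by \cite[Section 9]{A} and a conjugation.

\begin{theorem}\label{T:ext}
Let $A$ be a finite set of exterior centers with $G$ infinite. If $G$ is non-discrete or is a lattice, then $F_A$ is injective on distributions. Otherwise $F_A$ is injective on $H^s$ if and only if $s\ge s(A)$.
\end{theorem}

\begin{example}
Let $n=3$, $k=2$. Two interior centers determine $f\in L^2(S^2)$, but not stably. Three non-collinear interior centers determine it stably, since $G$ then contains a Schottky group and $\delta>0$.
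\end{example}

\begin{example}
Let $n=3$, $k=2$, and let $A$ be the vertex set of a regular tetrahedron whose edges touch $S^2$. Then $G$ is the Apollonian group and $\delta\approx1.3057$ \cite{Mc}. The transform is injective for $s\ge-\delta/2$ and stable for $s>-\delta/2$, and both ranges are exact.
\end{example}

\subsection{Plan of the paper}
Section 3 collects the tools. Section 4 relates stability to conformal measures, and Section 5 bounds the smoothness of the common kernel. Section 6 constructs instabilities, and Section 7 treats rigid sets. Section 8 studies the kernel by means of eigenfunctions on a Coxeter polyhedron. The theorems are assembled in Section 9, and Section 10 lists what is left open.

\section{Preliminaries}

\subsection{The Lorentz model}
Let $[X,Y]=X_0Y_0-X_1Y_1-\dots-X_nY_n$ and $\hat x=(1,x)$. An element $g\in\Aut(B^n)$ acts projectively on $\overline{B^n}$ and conformally on $S$. Its conformal factor $|g'|$ satisfies
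\begin{equation}\label{factor}
\widehat{gx}=|g'(x)|\,g\hat x,\qquad x\in S .
\end{equation}
Let $R_a$ be the Lorentz reflection in the vector $\hat a$. If $|a|>1$, then $\tau_a=R_a$ is the hyperbolic reflection in the \emph{mirror} $\langle x,a\rangle=1$. If $|a|<1$, then $\tau_a=-R_a$ is the point symmetry about $a$. In both cases $|\tau_a'(x)|=|1-|a|^2|/|x-a|^2$. Put
\[
\pi_t(g)f=|(g^{-1})'|^t\,f\circ g^{-1},\qquad \pi=\pi_m .
\]
These are representations of $\Aut(B^n)$, locally bounded on each $H^s$, and $W_a=\pi(\tau_a)$. The sections have dimension $m$, so
\[
F_{ga}(\pi(g)f)(gE)=F_af(E),
\]
which is the intertwining relation of \cite{A}. We may therefore conjugate $G$ at will, allowing centers at infinity. This does not change $\delta$.

Let $z\mapsto x(z)$ be the stereographic parametrization of $S$ by $\R^d\cup\{\infty\}$, and let $M_\eps$ be the dilation $z\mapsto\eps z$. Every $g$ has a Cartan decomposition
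\begin{equation}\label{cartan}
g=U_gM_{\eps_g}U_g',\qquad U_g,U'_g\in O(n),\quad \eps_g=e^{-|g|}.
\end{equation}
Here $U_gx(0)$ is the direction of $g0$, and $U_g'^{-1}x(\infty)$ is that of $g^{-1}0$. For a fixed $R$ put
\[
B_g=U_g\,x(\{|z|\le R\eps_g\}),\qquad
\OO_i=\{g\in\OO:\ 2^{-i-1}<\eps_g\le2^{-i}\}.
\]
The caps $B_g$, $g\in\OO_i$, have \emph{bounded overlap}, uniformly in $i$. Indeed, if they contain a given $x$, the separated points $g0$ lie within a bounded distance of the point at distance $i\log 2$ from $0$ on the ray to $x$.

\subsection{Norms of the data}\label{S:data}
After a conjugation, $F_a$ is either the classical transform $F_0$ or the transform over the planes parallel to $e_n$. In the two cases let $f^+$ be the even part of $f$ under $x\mapsto-x$ or under $x_n\mapsto-x_n$, respectively.

The operator $F_0$ extends to distributions by duality. For a linear $k$-subspace $E$, let $Q_E$ be the average over the orthogonal maps fixing $E^\perp$ pointwise. Then $Q_Ef(x)$ is the mean of $f$ over $S\cap(x+E)$. So in the second case the data amount to the family $(Q_Ef)_{E\ni e_n}$, and we take this as the definition for distributions. Clearly $Q_Ef=Q_Ef^+$.

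\begin{lemma}\label{L:data}
In the two cases, respectively,
\[
\|f^+\|_s\asymp\|F_0f\|_{H^{s+m/2}},\qquad
\|f^+\|_s^2\lesssim\int_{E\ni e_n}\|Q_Ef\|^2_{s+m/2}\,dE .
\]
\end{lemma}

\begin{proof}
The first relation is in \cite{St}. The second is trivial for $k=1$. Since $Q_E$ commutes with $\Delta_S$, we may assume that $f$ is a spherical harmonic of degree $\ell$. The harmonics of degree $\ell$ fixed by $Q_E$ are sums of the functions
\[
Y=Y_i(x_\perp)\,P_p^{(k/2-1,\ i+(n-k)/2-1)}(2|x_\perp|^2-1),\qquad i+2p=\ell .
\]
Here $x_\perp$ is the projection to $E^\perp$, and $Y_i$ is a homogeneous harmonic polynomial of degree $i$. Terms with different $i$ are orthogonal both on $S$ and on $S\cap E^\perp$. The standard formulas for the norm of a Jacobi polynomial and its value at $1$ give
\[
\|Y\|^2_{L^2(S\cap E^\perp)}\big/\|Y\|_0^2\asymp(\ell+1)^{k/2}(p+1)^{k/2-1}.
\]
This ratio is bounded below for $k=1$ and is $O((\ell+1)^{k-1})$ for $k\ge2$. We use the former fact for the line $\R e_n$ and the latter for $E$. As $Q_Ef=f$ on $S\cap E^\perp$,
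\[
\|f^+\|_0^2\lesssim\|f\|^2_{L^2(S\cap e_n^\perp)}
=c\int\|Q_Ef\|^2_{L^2(S\cap E^\perp)}dE\lesssim(\ell+1)^m\int\|Q_Ef\|_0^2\,dE.\qedhere
\]
\end{proof}

Consequently $F_af=0$ if and only if $W_af=-f$, and
\[
\sum_{a\in A}\|F_af\|_{(s)}\asymp D_s(f):=\sum_{a\in A}\|f+W_af\|_s .
\]
For a word $w$ of length $l$, telescoping gives
\begin{equation}\label{word}
\|\pi(w)f-(-1)^lf\|_s\le C_wD_s(f).
\end{equation}

\subsection{The Poisson transform}
For a distribution $f$ put
\[
\PP f(y)=\int_SP(y,x)^{d-m}f(x)\,dx,\qquad P(y,x)=\frac{\sqrt{1-|y|^2}}{1-\langle x,y\rangle},
\]
where $dx$ is the normalized measure. By \eqref{factor}, $\PP\pi(g)f=(\PP f)\circ g^{-1}$. The function $u=\PP f$ is real analytic, satisfies $|u|\le Ce^{Cr}$, and solves
\begin{equation}\label{eig}
\Delta_hu+\lambda u=0,\qquad \lambda=m(d-m)=(k-1)(n-k)\le d^2/4 ;
\end{equation}
see \cite{H}. Part (iii) of the next lemma is the Knapp--Stein symmetry, which is used for a similar purpose in \cite{BO}.

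\begin{lemma}\label{L:poisson}
\begin{enumerate}[\rm(i)]
\item $\PP$ is injective.
\item If $u$ solves \eqref{eig} and $\int|u|^2e^{-\alpha r}\,d\mathrm{vol}<\infty$, then $u=\PP f$ with $f\in H^s$.
\item If $m>d/2$, injectivity of $F_A$ on $H^s$ is unaffected by replacing $m$ with $d-m$ and keeping $\alpha$ fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\tanh(r/2)$ and $\beta>0$. On harmonics of degree $\ell$, the kernel $P^\beta$ has the classical multiplier
\[
c^\beta_\ell(\rho)=\frac{(\beta)_\ell}{(n/2)_\ell}\,\rho^\ell(1-\rho^2)^\beta\,
{}_2F_1\Big(\beta+\ell,\ \beta+1-\frac n2;\ \ell+\frac n2;\ \rho^2\Big).
\]
It is not identically zero, which proves (i). For $0<\beta<d$, Euler's transformation gives
\begin{equation}\label{euler}
c_\ell^\beta=\frac{(\beta)_\ell}{(d-\beta)_\ell}\,c_\ell^{d-\beta},\qquad
\frac{(\beta)_\ell}{(d-\beta)_\ell}\asymp(\ell+1)^{2\beta-d}.
\end{equation}
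For $\beta=d-m$ these ratios define an isomorphism $H^s\to H^{s+2m-d}$. By (i) it intertwines $\pi_m$ with $\pi_{d-m}$, which proves (iii).

Let $1\le 2(\ell+2)(1-\rho)\le2$. If $\beta\ge d/2$, the hypergeometric series has positive terms, and its $j$-th term is $\gtrsim(j+1)^{\beta-n/2}$ for $j\le\ell$. Hence $c_\ell^\beta(\rho)\gtrsim(\ell+1)^{\beta-d}$. By \eqref{euler} the same holds for $0<\beta<d/2$. On this shell $e^r\asymp\ell+1$, and its volume is $\asymp(\ell+1)^d$. Therefore
\[
\int|c_\ell^{d-m}|^2e^{-\alpha r}\,d\mathrm{vol}\gtrsim(\ell+1)^{d-2m-\alpha}=(\ell+1)^{2s}.
\]
Separation of variables gives $u=\sum c_\ell^{d-m}f_\ell$, with $f_\ell$ a harmonic of degree $\ell$. The last bound shows that $f=\sum f_\ell\in H^s$.
\end{proof}

\section{Conformal measures and stability}

A probability measure $\mu$ on $S$ is \emph{$\alpha$-conformal} if $\mu(gX)=\int_X|g'|^\alpha d\mu$ for all $g\in G$ and all Borel sets $X$. Put $t=m+s$. By \eqref{alpha},
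\begin{equation}\label{mass}
\int_{gX}|\pi_t(g)\varphi|^2dx=\int_X|g'|^\alpha|\varphi|^2dx .
\end{equation}
A sequence of unit vectors $\varphi_i\in L^2(S)$ is \emph{almost odd} if $\varphi_i+\pi_t(\tau_a)\varphi_i\to0$ in $L^2$ for all $a\in A$.

\begin{proposition}\label{P:apriori}
\begin{enumerate}[\rm(i)]
\item If some almost odd sequence tends weakly to zero, $F_A$ is not stable on $H^s$.
\item If $F_A$ is injective on $H^s$ and there is no $\alpha$-conformal measure, then $F_A$ is stable on $H^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Composition with a conformal map $h$ conjugates $\Lambda^{-s}$ into a pseudodifferential operator with principal symbol $|h'|^s|\xi|^{-s}$. Hence $\Lambda^s\pi(g)\Lambda^{-s}-\pi_t(g)$ maps $L^2$ to $H^1$ and is compact on $L^2$. So a weakly null sequence of unit vectors $\varphi_i$ is almost odd if and only if $D_s(\Lambda^{-s}\varphi_i)\to0$. This proves (i).

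Suppose that $F_A$ is injective but not stable. Take unit vectors $\varphi_i$ with $D_s(\Lambda^{-s}\varphi_i)\to0$. By injectivity they tend weakly to zero, so they are almost odd. Let $\mu$ be a weak limit point of the probability measures $|\varphi_i|^2dx$. By \eqref{mass},
\[
\int\psi\,d\mu=\int(\psi\circ\tau_a)\,|\tau_a'|^\alpha d\mu,\qquad\psi\in C(S).
\]
By the chain rule, $\mu$ is $\alpha$-conformal.
\end{proof}

For discrete groups the next proposition is due to Sullivan \cite{S1,S3}. We repeat his arguments, since our group need not be discrete.

\begin{proposition}\label{P:dims}
\begin{enumerate}[\rm(i)]
\item If $A$ is polar, $\alpha$-conformal measures exist for all real $\alpha$.
\item If $A$ is not polar, none exists for $\alpha<\delta$.
\item If $A$ is not polar and $\dist(\cdot,G0)$ is unbounded, they exist for all $\alpha\ge\delta$.
\item If $G$ is dense or is a cocompact lattice, they exist exactly for $\alpha=d$.
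\end{enumerate}
\end{proposition}

\begin{proof}
(i) If the fixed point is interior, conjugate $G$ into $O(n)$ and take $dx$. If it lies on $S$, take the unit mass there; an involution has conformal factor $1$ at a fixed point.

(ii) Let $\mu$ be $\alpha$-conformal. It is not a point mass, so for large $R$ every rotated copy of the cap $x(\{|z|\le R\})$ has measure at least some $c>0$. By \eqref{cartan}, $g$ maps one such copy onto $B_g$ with $|g'|\asymp\eps_g$. Thus $\mu(B_g)\gtrsim\eps_g^\alpha$, and bounded overlap gives $\#\OO_i\lesssim2^{i\alpha}$. Since $\OO$ is infinite, $\alpha\ge0$ and $\alpha\ge\delta$.

(iii) Let $\alpha>\delta$ and let $dh$ be a left Haar measure on the closure $\overline G$. For $y\in B^n$ the measure $e^{-\alpha r(hy)}dh$ is finite, because the translates $g\{h:|h|\le2\}$, $g\in\OO$, cover $\overline G$. Let $\mu_y$ be its normalized image under $h\mapsto hy$. Then
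\[
\mu_y(gX)=\int_Xe^{-\alpha(r(gp)-r(p))}d\mu_y(p),
\]
and the integrand extends continuously to $\overline{B^n}$ with boundary values $|g'|^\alpha$. As $\dist(y,G0)\to\infty$, any weak limit of $\mu_y$ is carried by $S$ and is $\alpha$-conformal. A further weak limit gives $\alpha=\delta$.

(iv) The measure $dx$ is $d$-conformal. If $G$ is dense, a conformal measure is rotation invariant by continuity, so it is $dx$ and $\alpha=d$. If $G$ is a cocompact lattice, $\Phi=\int P(\cdot,x)^\alpha d\mu(x)$ is positive and $G$-invariant, and $\Delta_h\Phi=\alpha(\alpha-d)\Phi$. Evaluating at a maximum and a minimum gives $\alpha(\alpha-d)=0$, while $\alpha\ge\delta=d$ by (ii).
\end{proof}

\section{The common kernel and the growth of orbits}

\begin{proposition}\label{P:growth}
Suppose that $A$ is not polar, or that $G$ is infinite and discrete. If $F_A$ is not injective on $H^s$, then $\sum_{g\in\OO}e^{-\alpha|g|}<\infty$.
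\end{proposition}

\begin{proof}
Let $0\ne f\in H^s$ belong to the kernel, so that $\pi(g)f=\pm f$ for $g\in G$. For $U\in O(n)$ consider the tempered distribution on $\R^d$
\[
f_U(z)=\Big(\frac2{1+|z|^2}\Big)^m(\pi(U)f)(x(z)).
\]
By \eqref{cartan},
\begin{equation}\label{scale}
\eps_g^m\,f_{U_g^{-1}}(\eps_gz)=\pm f_{U'_g}(z),\qquad g\in G .
\end{equation}

\emph{Step 1: $f$ is not smooth.} Otherwise let $\eps_g\to0$ and $U'_g\to U$ in \eqref{scale}. If $m>0$ we get $f_U=0$. If $m=0$ we get that $f$ is constant, and $W_af=-f$ again gives $f=0$.

\emph{Step 2: $\Delta^Nf_U\ne0$ for all $U$ and $N\ge1$.} Otherwise $f_U$ is a polynomial, and by Step 1 the singular support of $f$ is the single point $\xi=U^{-1}x(\infty)$. Then $G$ fixes $\xi$. By hypothesis it acts on $\R^d$ as an infinite discrete group generated by Euclidean reflections. Such a group has infinitely many parallel mirrors \cite{VS}. The polynomial $f_U$ vanishes on them, so it is zero and $f$ is supported at $\xi$. Differentiating the Poisson kernel at $\xi$ shows that $\PP f$ is then a polynomial on each horosphere centered at $\xi$. It too vanishes on the mirrors. Hence $\PP f=0$, a contradiction.

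\emph{Step 3: a lower bound at each point of the orbit.} Fix $N\ge1$ with $\sigma=s-2N<0$, and put $h=\Delta_S^Nf\in H^\sigma$. By Step 2 and compactness of $O(n)$, there are test functions $\phi_1,\dots,\phi_J$ supported in some ball $|z|\le R$ such that
\[
\max_j|\langle\Delta^Nf_U,\phi_j\rangle|\ge c>0\qquad\text{for all }U .
\]
We have $h_U=\mathcal Df_U$, where the differential operator $\mathcal D$ does not depend on $U$ and has principal part $4^{-N}\Delta^N$ at $z=0$. By \eqref{scale},
\[
\eps_g^{m+2N}h_{U_g^{-1}}(\eps_gz)=\pm\mathcal D_{\eps_g}f_{U'_g}(z),
\]
where the coefficients of $\mathcal D_\eps$ converge in $C^\infty_{\rm loc}$ to those of $4^{-N}\Delta^N$ as $\eps\to0$. Pair this identity with a suitable $\phi_j$. For all but finitely many $g\in\OO$ we obtain a function $\psi_g$ supported in $B_g$ with
\begin{equation}\label{lower}
|\langle h,\psi_g\rangle|\gtrsim\eps_g^{-m-2N},\qquad|\nabla^l\psi_g|\le C_l\,\eps_g^{-d-l}.
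\end{equation}

\emph{Step 4: summation.} Fix an integer $K>-\sigma/2$ and put $h_i=(1-4^{-i}\Delta_S)^{-K}h$. For $g\in\OO_i$,
\[
|\langle h,\psi_g\rangle|^2=|\langle h_i,(1-4^{-i}\Delta_S)^K\psi_g\rangle|^2\lesssim\eps_g^{-d}\int_{B_g}|h_i|^2 .
\]
Since $\alpha=d-2\sigma-2m-4N$, \eqref{lower} and bounded overlap give, with finitely many terms omitted,
\[
\sum_g\eps_g^\alpha\lesssim\sum_g\eps_g^{d-2\sigma}|\langle h,\psi_g\rangle|^2
\lesssim\sum_{i\ge0}4^{i\sigma}\|h_i\|_0^2\lesssim\|h\|_\sigma^2 .
\]
The last step is the spectral bound $\sum_i4^{i\sigma}(1+4^{-i}\nu)^{-2K}\lesssim(1+\nu)^\sigma$ for $\nu\ge0$.
\end{proof}

\section{Construction of almost odd sequences}

In this section $A$ is not rigid and there is no odd relation.

\subsection{Structure of the group}
We use two known facts. An infinite irreducible subgroup of $O(l)$ generated by reflections is dense in $O(l)$ \cite{EP}. A group of isometries of hyperbolic $j$-space, $j\ge2$, acting irreducibly on $\R^{1,j}$ is either discrete or has closure containing the identity component \cite[\S4.4]{CG}. Amenability below refers to the discrete topology.

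\begin{lemma}\label{L:structure}
After a conjugation, one of the following holds.
\begin{enumerate}[\rm(I)]
\item $G=\Gamma_1\Gamma_2$, where the two subgroups commute and each $\tau_a$ lies in one of them. The group $\Gamma_1$ is discrete, $\Gamma_2$ is amenable, and $\Gamma_2$ fixes $0$ unless $\Gamma_1$ is trivial.
\item $A$ is not polar, $G$ preserves a splitting $\R^{1,j}\oplus\R^{n-j}$ with $2\le j<n$, and $\delta=j-1$. The image $G''$ of $G$ in $O(n-j)$ is amenable, and $\chi$ factors through $G''$.
\end{enumerate}
If $A$ is not polar and $G$ is not a cocompact lattice, then $\dist(\cdot,G0)$ is unbounded.
\end{lemma}

\begin{proof}
Join $a,b\in A$ when $[\hat a,\hat b]\ne0$. The connected components of this graph span mutually orthogonal subspaces $V_i$ and generate commuting subgroups $G_i$. By connectedness, $G_i$ acts irreducibly on the quotient $\bar V_i$ of $V_i$ by its radical. At most one $V_i$ contains a timelike vector; call it $V_1$.

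Consider any other component. Its centers are exterior, and $G_i$ acts on the definite space $\bar V_i$ as a reflection group. The kernel of this action is abelian: it is trivial if $V_i$ is nondegenerate, and consists of Euclidean translations otherwise.

Suppose that the image is infinite and $\dim\bar V_i\ge3$. Then it is dense in $O(\bar V_i)$. So we can choose three vectors of the form $g\hat a$, $g\in G_i$, that are independent in $\bar V_i$ and make angles less than $\pi/5$ with one another. Their span $V$ has signature $(0,3)$. The reflections in them are odd words and generate an irreducible subgroup of $O(V)$. This subgroup is infinite, since the mirrors of a finite irreducible reflection group of rank three make angles at least $\pi/5$. Hence it is dense and $A$ is rigid, contrary to assumption. Therefore $G_i$ is virtually solvable, and so amenable.

If $V_1$ is absent, (I) holds with $\Gamma_2=G$. Otherwise let $\dim V_1=j+1$ and conjugate so that $V_1=\R^{1,j}$. The group $G_1$ acts on $V_1^\perp$ by $\pm I$, and the other $G_i$ fix $V_1$ pointwise. If $j\le1$, then $G_1$ is virtually abelian and again (I) holds with $\Gamma_2=G$. If $G_1$ is discrete, (I) holds with $\Gamma_1=G_1$.

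In the remaining case $j\ge2$ and the even words lying in $L_{V_1}$ are dense there. So $A$ is not polar, $G0$ is dense in $B^j$, and $\delta=j-1$. Since $A$ is not rigid, no odd word is trivial on $V_1^\perp$. Thus $j<n$ and (II) holds.

Finally, if $V_1$ is absent, the form is negative semidefinite on $\sum V_i$, and $A$ is polar. So for non-polar $A$, either $G$ preserves a proper subspace $B^j$, or $j=n$ and $G$ is discrete. This gives the last assertion.
\end{proof}

\subsection{From conformal measures to almost odd sequences}

\begin{proposition}\label{P:I}
In case {\rm(I)}, if an $\alpha$-conformal measure $\mu$ exists, then $F_A$ is not stable on $H^s$.
\end{proposition}

\begin{proof}
Fix $\eta>0$. We first construct Borel functions $q(\cdot,g)\ge0$ on $S$, zero for all but finitely many $g\in G$, such that for all $x$
\begin{equation}\label{reiter}
\sum_gq(x,g)=1,\qquad\sum_{a\in A}\sum_g|q(\tau_ax,\tau_ag)-q(x,g)|<\eta .
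\end{equation}
Let $\omega_{x,y}$ be the average of the normalized volume measures of the unit balls centered on the initial segment of length $R$ of the ray from $y$ to $x$. Then $g_*\omega_{x,y}=\omega_{gx,gy}$. Two rays to $x$ approach each other exponentially after a bounded shift of the parameter. Hence $\|\omega_{x,0}-\omega_{x,\tau_a0}\|=O(1/R)$ in total variation, uniformly in $x$.

Let $p(y,\cdot)$ be the uniform probability on the finite set of $\gamma\in\Gamma_1$ minimizing $\dist(y,\gamma0)$. It is $\Gamma_1$-equivariant and $\Gamma_2$-invariant in $y$. Let $\zeta$ be the uniform probability on a F{\o}lner set of $\Gamma_2$, and put
\[
q(x,g)=\sum_{\gamma_1\gamma_2=g}\zeta(\gamma_2)\int p(y,\gamma_1)\,d\omega_{x,0}(y).
\]
A generator in $\Gamma_1$ contributes $O(1/R)$ to the second sum in \eqref{reiter}. A generator $\tau_a\in\Gamma_2$ contributes at most $\|\zeta(\tau_a\cdot)-\zeta\|_{\ell^1}$. So \eqref{reiter} holds for suitable $R$ and $\zeta$.

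Put $u_x(g)=q(gx,g)$. By conformality of $\mu$ and \eqref{reiter},
\[
\int\sum_gu_x(g)|g'(x)|^\alpha d\mu=1,\qquad
\int\sum_{a,g}|u_x(\tau_ag)-u_x(g)|\,|g'(x)|^\alpha d\mu<\eta .
\]
Hence for some $x_0$ the finitely supported function $u=u_{x_0}$ satisfies
\begin{equation}\label{folner}
\sum_{a,g}|u(\tau_ag)-u(g)|\,|g'(x)|^\alpha<\eta\sum_gu(g)|g'(x)|^\alpha
\end{equation}
at $x=x_0$, and therefore for all $x$ near $x_0$. Among these points there is one with trivial stabilizer in the countable group $G$. Let $\psi$ be the indicator of a cap about it, so small that \eqref{folner} holds on the cap and its images under the elements $g$ contributing to \eqref{folner} are disjoint. Put
\[
\varphi=\sum_g\chi(g)\sqrt{u(g)}\,\pi_t(g)\psi .
\]
Then
\[
\varphi+\pi_t(\tau_a)\varphi=\sum_g\chi(g)\big(\sqrt{u(g)}-\sqrt{u(\tau_ag)}\big)\pi_t(g)\psi .
\]
By \eqref{mass}, \eqref{folner} and the inequality $|\sqrt u-\sqrt v|^2\le|u-v|$,
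\[
\sum_a\|\varphi+\pi_t(\tau_a)\varphi\|_0^2<\eta\|\varphi\|_0^2 .
\]
The support of $\varphi$ can be given arbitrarily small measure. Letting $\eta\to0$ and normalizing, we get a weakly null almost odd sequence, and Proposition \ref{P:apriori}(i) applies.
\end{proof}

\begin{proposition}\label{P:II}
In case {\rm(II)}, $F_A$ is not stable for $\alpha\ge j-1$.
\end{proposition}

\begin{proof}
Let $l=n-j$. The condition on $\alpha$ means $t\le l/2$. Write $x''$ for the component of $x$ in $\R^l$ and $g''$ for the image of $g$ in $G''$. For $h\in L^2(S^{l-1})$ put
\[
J_th(x)=|x''|^{-t}h(x''/|x''|).
\]
By \eqref{factor}, $(gx)''=|g'(x)|g''x''$, so $\pi_t(\tau_a)J_th=J_t(h\circ\tau_a'')$. For $t<l/2$ we have $\|J_th\|_0=c(t)\|h\|_{L^2}$, and $c(t)\to\infty$ as $t\uparrow l/2$.

There are unit vectors $h_i$ with $h_i+h_i\circ\tau_a''\to0$ for all $a$. If $l=1$, take the sign function. If $l\ge2$, normalize $\sum\chi(g)\psi\circ g^{-1}$, where $g$ runs over a F{\o}lner set of $G''$ and $\psi$ is supported very near a point with trivial stabilizer. In this case the measure of the support of $h_i$ can be made to tend to zero.

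If $t<l/2$ and $l\ge2$, the sequence $J_th_i/c(t)$ is almost odd and weakly null. If $t=l/2$, take $J_{t_i}h_i/c(t_i)$ with $t_i\uparrow t$. Its mass concentrates on $x''=0$, so it is weakly null. It is almost odd because $\pi_{t_i}(\tau_a)\to\pi_t(\tau_a)$ in operator norm.

If $t<1/2$ and $l=1$, then every $\tau''_a=-1$, and the kernel contains the odd homogeneous distribution of degree $-m$ in $x_n$. This is $\operatorname{sgn}x_n$ for $m=0$, the finite part of $x_n^{-m}$ for odd $m$, and the derivative of order $m-1$ of the Dirac measure for even $m\ge2$. It belongs to $H^s$, since $s<1/2-m$.
\end{proof}

\section{Rigid sets of centers}

Let $A$ be rigid, with $V$ and an odd word $w$ as in the definition. The group $L=L_V$ is connected and simple. Let $\Gamma$ be its dense subgroup of even words, and put $e(g)=\|\pi(g)f-f\|_s$. For $g$ in a fixed compact set,
\begin{equation}\label{sub}
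e(gh)\le e(g)+Ce(h),\qquad e(g^{-1})\le Ce(g).
\end{equation}
By \eqref{word}, $e(\gamma)\le C_\gamma D_s(f)$ for $\gamma\in\Gamma$.

\begin{lemma}\label{L:K}
There is a compact set $K\subset L$ with $\|f\|_s\lesssim D_s(f)+\sup_Ke$.
\end{lemma}

\begin{proof}
Choose a spacelike $2$-plane in $V$. Let $K_0\subset L$ be its group of rotations, and let $\sigma$ be the reflection in one of its vectors. Then $w=g$ or $w=g\sigma$ with $g\in L$. The average $\int_{K_0}\pi(h)f\,dh$ is fixed by $\pi(\sigma)$, because after conjugation into $O(n)$ the map $\sigma$ preserves each $K_0$-orbit. Hence $e(\sigma)\lesssim\sup_{K_0}e$. Now use $2\|f\|_s\le\|\pi(w)f+f\|_s+e(w)$ together with \eqref{word} and \eqref{sub}, and take $K=K_0\cup\{g\}$.
\end{proof}

\subsection{Algebraic centers}
We need the local spectral gap theorem of Boutonnet, Ioana and Salehi Golsefidy \cite[Theorem A]{BIS}, which extends \cite{BG}. Let $\Gamma$ be a dense subgroup of a connected simple Lie group $L$ such that $\operatorname{Ad}\Gamma$ has algebraic entries in some basis. Let $\Omega\subset L$ be nonempty, open and relatively compact. Then there is a finite set $\Gamma_0\subset\Gamma$ such that every $\xi\in L^2(L)$ with $\int_\Omega\xi=0$ satisfies
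\begin{equation}\label{gap}
\int_\Omega|\xi|^2dg\le C\sum_{\gamma\in\Gamma_0}\int_\Omega|\xi(\gamma^{-1}g)-\xi(g)|^2dg .
\end{equation}

\begin{proposition}\label{P:alg}
If the centers have algebraic coordinates, $F_A$ is stable for every $s$.
\end{proposition}

\begin{proof}
The matrices of $G$ have algebraic entries. The space $V^\perp$ is the fixed space of $\Gamma$, so it and the Lie algebra of $L$ are defined over the real algebraic numbers. Hence \eqref{gap} applies.

Take a relatively compact open set $\Omega_0\ne\emptyset$ and $\Omega\supset\Omega_0\cup K^{-1}\Omega_0$. Put $\xi(g)=\pi(g^{-1})f\in H^s$, and let $\bar\xi$ be its mean over $\Omega$. For $g\in\Omega$ and $h\in L$ we have $\|\xi(h^{-1}g)-\xi(g)\|_s\asymp e(h)$. Apply \eqref{gap} to the coordinates of $\xi-\bar\xi$ in an orthonormal basis of $H^s$, cut off outside a large compact set. For $h\in K$ this gives
\[
e(h)^2\lesssim\int_{\Omega_0}\|\xi(h^{-1}g)-\xi(g)\|_s^2dg\le4\int_\Omega\|\xi-\bar\xi\|_s^2dg
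\lesssim\sum_{\gamma\in\Gamma_0}e(\gamma)^2\lesssim D_s(f)^2 .
\]
Lemma \ref{L:K} completes the proof.
\end{proof}

\subsection{Arbitrary centers}
The next argument is the Solovay--Kitaev iteration \cite{DN}; compare its use in \cite{Do}.

\begin{proposition}\label{P:log}
The estimate \eqref{log} holds for every rigid set.
\end{proposition}

\begin{proof}
Enlarge $K$ to a compact neighborhood of the identity, and measure distances in a matrix norm. Call $(\eta,M)$ admissible if every $g\in K$ lies within $\eta$ of some $\gamma\in\Gamma$ such that $e(\gamma)\le MD_s(f)$ for all $f$. By density and compactness, each $\eta>0$ is admissible with some $M$.

Let $(\eta,M)$ be admissible with $\eta$ small, and let $g,\gamma$ be as above. The Lie algebra has a basis consisting of brackets. So $\gamma^{-1}g$ lies within $O(\eta^{3/2})$ of a product of $\dim L$ commutators of elements at distance $O(\eta^{1/2})$ from the identity. Replacing these elements by their $\eta$-approximations in $\Gamma$ changes each commutator by $O(\eta^{3/2})$. All partial products stay in a fixed compact set. By \eqref{sub}, $(\eta^{4/3},CM)$ is therefore admissible, with $C$ independent of $\eta$.

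Iterating, we find that $(\eps,C(\log\frac1\eps)^C)$ is admissible for $0<\eps<1/3$, with a new $C$. Also $\|\pi(g)f-\pi(\gamma)f\|_s\lesssim\eps\|f\|_{s+1}$ when $\gamma$ is within $\eps$ of $g\in K$. Now apply Lemma \ref{L:K} and rescale $\eps$.
\end{proof}

\section{The common kernel in spaces of low smoothness}

\subsection{Poincar\'e series}

\begin{lemma}\label{L:series}
Let $G$ be infinite and discrete, with no odd relation. Suppose that a closed cap $B\subset S$ misses the limit set and has pairwise disjoint images under $G$. Then $F_A$ is not injective on $H^s$ if $\delta<\alpha\le d-2m$, and also if $\delta=0=d-2m<\alpha$.
\end{lemma}

\begin{proof}
Fix $0\ne\psi\in C_0^\infty(B)$. The function $f=\sum_g\chi(g)\pi(g)\psi$ is nonzero and satisfies $W_af=-f$. We must show that $f\in H^s$.

Apart from finitely many $g$, the caps $U'_gB$ lie in a fixed bounded part of the stereographic chart. So $|g'|\asymp\eps_g$ on $B$. For integers $s\ge0$ and arbitrary $\phi_g\in H^s$, \eqref{cartan} and disjointness of the supports give
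\[
\Big\|\sum_g\pi(g)(\psi\phi_g)\Big\|_s^2\lesssim\sum_g\eps_g^{d-2m-2s}\|\phi_g\|_s^2 .
\]
By interpolation this holds for all $s\ge0$, that is, for $\alpha\le d-2m$. Taking $\phi_g=\chi(g)$ settles the first case.

In the second case $\|f\|_{L^q}^q\lesssim\sum\eps_g^{d-qm}<\infty$ for all $q<2$. By Sobolev embedding, $f\in H^s$ for all $s<0$.
\end{proof}

\subsection{Reflection groups}
For the rest of this section all centers are exterior. Then $\chi=\det$, and $f$ belongs to the kernel if and only if $u=\PP f$ satisfies $u\circ g=\chi(g)u$ on $G$. Such a function $u$ vanishes on every mirror.

If $G$ is discrete, it has a fundamental polyhedron $\Sigma$ bounded by finitely many mirrors, and $\Sigma$ is the Dirichlet domain of each of its interior points \cite{VS}. We place $0$ in the interior of $\Sigma$.

Equation \eqref{eig} has the positive solution $\PP1$. Dividing by it removes the term of order zero, so the comparison principle holds on bounded domains.

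\begin{proposition}\label{P:zero}
If $G$ is non-discrete or is a lattice, $F_A$ is injective on distributions.
\end{proposition}

\begin{proof}
Let $f$ be a real element of the kernel and $u=\PP f$.

Suppose that $G$ is non-discrete, and take $X\ne0$ in the Lie algebra of $\overline G$. Let $V$ be the span of the vectors $\hat a$. Every $g-I$, $g\in G$, takes values in $V$, and hence so does $X$. If $X$ vanished on $V$, its image would lie in $V\cap V^\perp$, which has dimension at most one. This is impossible, since $X$ is skew and so has even rank. Thus $X\hat a\ne0$ for some $a$, and the images of the mirror of $\tau_a$ under the flow of $X$ sweep out an open set. The analytic function $u$ vanishes there, so $f=0$.

Suppose that $G$ is a lattice. Outside a compact set, $\Sigma$ is a finite union of cusps. In suitable upper half-space coordinates $(z,t)$, a cusp is $\Sigma_0\times[T,\infty)$ with $\Sigma_0$ a compact polytope. There $u$ vanishes on the sides and grows at most like a power of $t$.

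Choose $b>0$ so small that $\cos bz_1>0$ on $\Sigma_0$, and put $\nu=|d/2-m|$. In terms of modified Bessel functions,
\[
u_-=t^{d/2}K_\nu(bt)\cos bz_1,\qquad u_+=t^{d/2}I_\nu(bt)\cos bz_1
\]
are positive solutions of \eqref{eig} in the cusp, and $u_+$ grows exponentially in $t$. Comparison on $\Sigma_0\times[T,T']$ with $T'\to\infty$ gives $|u|\le Cu_-+\eta u_+$ for every $\eta>0$, with $C$ independent of $\eta$. So $u$ decays exponentially in $t$.

Since $\PP1\ge e^{-dr}$, the quotient $u/\PP1$ tends to zero at infinity in $\Sigma$. It also vanishes on $\partial\Sigma$. By the maximum principle $u=0$.
\end{proof}

\begin{proposition}\label{P:nonzero}
If $G$ is infinite and discrete, is not a lattice, and $\alpha>\delta$, then $F_A$ is not injective on $H^s$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:poisson}(iii) we may assume that $\beta:=d-m\ge d/2$. Write $\Sigma=\widetilde\Sigma\cap B^n$, where $\widetilde\Sigma$ is the Euclidean polyhedron with the same walls. A polytope contained in $\overline{B^n}$ has finite hyperbolic volume. Hence the interior of $\widetilde\Sigma$ contains a closed cap $B\subset S$, and this cap satisfies the hypothesis of Lemma \ref{L:series}. In particular
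\begin{equation}\label{area}
\sum_ge^{-d|g|}\asymp\sum_g\operatorname{area}(gB)<\infty .
\end{equation}
By that lemma it remains to treat $\alpha>\max(\delta,d-2m)$. Decreasing $\alpha$ slightly only strengthens the claim, so we assume $\alpha\ne2\beta$.

\emph{Barriers.} Take $0\le\psi\in C_0^\infty(B)$, $\psi\ne0$, and put $v=\PP\psi$ and $h=(\cosh r)^{-\beta}$. Then
\[
0<v\lesssim(1+r)e^{-mr},\qquad(\Delta_h+\lambda)h=-\frac{\beta(\beta+1)}{\cosh^2r}\,h<0,
\]
and
\[
\frac{v(y)}{h(y)}=\int_S\frac{\psi(x)\,dx}{(1-\langle x,y\rangle)^\beta}.
\]
Let $\mathcal U$ be a neighborhood of $B$ whose closure lies in the interior of $\widetilde\Sigma$. Outside $\mathcal U$ we have $v\le C_0h$. On the other hand, since $2\beta\ge d$, the ratio $v/h$ tends to infinity along a radius ending at a point where $\psi>0$. Thus $v_0=(v-C_0h)^+$ is a subsolution of \eqref{eig} that vanishes near $\partial\Sigma$ and is not identically zero in $\Sigma$.

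\emph{An odd eigenfunction.} The first Dirichlet eigenvalue of $\Sigma_R=\Sigma\cap\{r<R\}$ exceeds $d^2/4\ge\lambda$. So there is a weak solution $u_R\in v_0+H_0^1(\Sigma_R)$ of \eqref{eig}, and $v_0\le u_R\le v$ by comparison.

Extend $u_R$ by the rule $u_R\circ g=\chi(g)u_R$. Since $r(gy)\ge r(y)$ for $y\in\Sigma$, the extension is defined on $\{r<R\}$. It is a weak solution there: for a test function $\phi$ on that ball, $\sum_g\chi(g)\phi\circ g$ restricts to an element of $H^1_0(\Sigma_R)$. By interior estimates, a subsequence converges as $R\to\infty$ to a solution $u$ on $B^n$ with $u\circ g=\chi(g)u$ and $v_0\le u\le v$ on $\Sigma$. In particular $u\ne0$.

\emph{Its boundary value.} By Lemma \ref{L:poisson}(ii), it suffices to prove finiteness of
\begin{equation}\label{sum}
\sum_{g\in G}\int_\Sigma v(y)^2e^{-\alpha\dist(g0,y)}\,d\mathrm{vol}(y).
\end{equation}
For $g\ne1$ the point $g0$ lies outside $\widetilde\Sigma$. Hence $\dist(g0,y)\ge|g|+r(y)-C$ for $y\in\mathcal U$. The contribution of $\mathcal U$ is therefore finite, because $\alpha>\delta$ and $\alpha+2m>d$.

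Outside $\mathcal U$ we use $v\lesssim e^{-\beta r}$. For integers $i,l\ge0$, the set of $y$ with
\[
i\le r(y)<i+1,\qquad l\le\tfrac12\big(|g|+r(y)-\dist(g0,y)\big)<l+1
\]
lies in a cone of angle $O(e^{-l})$ about the direction of $g0$. It has volume $O(e^{d(i-l)})$ and is empty unless $l\le\min(i,|g|)$. The remaining part of the $g$-th integral is thus at most
\[
C\sum_{l\le|g|}\sum_{i\ge l}e^{-2\beta i-\alpha(|g|+i-2l)+d(i-l)}\lesssim e^{-\min(\alpha,2\beta)|g|}.
\]
Since $\alpha>\delta$ and $2\beta\ge d$, \eqref{area} shows that \eqref{sum} converges.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{T:main}}
(i) Here $\alpha<\delta$. The transform is injective by Proposition \ref{P:growth}, and there is no $\alpha$-conformal measure by Proposition \ref{P:dims}(ii). Proposition \ref{P:apriori}(ii) gives stability.

(ii) Apply \eqref{word} to the odd relation.

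(iii) We use Lemma \ref{L:structure}. A polar set falls under (I), so (a) follows from Propositions \ref{P:dims}(i) and \ref{P:I}. For (b) it remains to prove instability when $\alpha\ge\delta$. In case (I) this follows from Propositions \ref{P:dims}(iii) and \ref{P:I}, and in case (II) from Proposition \ref{P:II}.

In (c) we have $\delta=d$ and case (I). By Propositions \ref{P:dims}(iv), \ref{P:I} and \ref{P:apriori}, stability fails for $\alpha=d$ and is equivalent to injectivity for $\alpha>d$. A nonzero element of the kernel gives an odd eigenfunction by Lemma \ref{L:poisson}(i). Conversely, such an eigenfunction is bounded, so for $\alpha>d$ it comes from an element of the kernel in $H^s$ by Lemma \ref{L:poisson}(ii).

(iv) The first two assertions are Propositions \ref{P:alg} and \ref{P:log}. Letting $\eps\to0$ in \eqref{log} shows that $F_A$ is injective on distributions. For dense $G$, stability when $\alpha\ne d$ now follows from Propositions \ref{P:dims}(iv) and \ref{P:apriori}(ii). \qed

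\subsection{Proof of Theorem \ref{T:ext}}
The first assertion is Proposition \ref{P:zero}. In the remaining case $G$ has a finite-sided fundamental polyhedron, so it is geometrically finite. The Poincar\'e series of such a group diverges at its critical exponent \cite{S2,CI}; for elementary groups this is immediate. Proposition \ref{P:growth} therefore gives injectivity for $\alpha\le\delta$, and Proposition \ref{P:nonzero} excludes it for $\alpha>\delta$. \qed

\subsection{Proof of Theorem \ref{T:pair}}
The group $G$ is dihedral, so $\{a,b\}$ is not rigid. Every odd word is conjugate to a generator, so there is no odd relation.

(i) On the chord $L_{a,b}\cap B^n$, the map $\tau_a$ is the symmetry about a point. This point is $a$ if $|a|<1$, and is the point of the mirror if $|a|>1$. The points corresponding to $a$ and $b$ differ, since $\langle a,b\rangle\ne1$. So $\tau_b\tau_a$ translates the chord. Hence $G$ is discrete with two limit points, $\{a,b\}$ is not polar, $\delta=0$ and $s(A)=s_0$.

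The stable range is given by Theorem \ref{T:main}(iii)(b). Injectivity for $\alpha\le0$ follows from Proposition \ref{P:growth}. Lemmas \ref{L:poisson}(iii) and \ref{L:series} give non-injectivity for small $\alpha>0$, and hence for all $\alpha>0$.

(ii) Both centers are exterior, and $G$ fixes the point of tangency. In the chart that sends this point to infinity, $G$ is generated by reflections in two parallel hyperplanes. Thus $|(\tau_b\tau_a)^j|=2\log|j|+O(1)$ and $\delta=1/2$. Apply Theorems \ref{T:main}(iii)(a) and \ref{T:ext}.

(iii) The span of $\hat a$ and $\hat b$ is spacelike. After a conjugation, $\tau_a$ and $\tau_b$ are orthogonal reflections whose normals make the angle $\pi\kappa$. Let $\theta$ be the polar angle in the plane of the normals. The harmonics of degree $\ell$ split orthogonally into functions independent of $\theta$ and planes spanned by pairs $Y\cos q\theta$, $Y\sin q\theta$, where $1\le q\le\ell$ and $Y$ is independent of $\theta$. The value $q=\ell$ occurs.

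On the functions independent of $\theta$ we have $W_a=W_b=I$. On each of the planes, $W_a$ and $W_b$ are reflections in lines at the angle $\pi q\kappa$, so
\begin{equation}\label{cos}
\min_{\|f\|_0=1}\big(\|f+W_af\|_0^2+\|f+W_bf\|_0^2\big)=4(1-|\cos\pi q\kappa|)
\asymp\min_{p\in\mathbb Z}|q\kappa-p|^2 .
\end{equation}
This gives injectivity on distributions and the stated criterion. For $\sigma=0$ the criterion fails by Dirichlet's approximation theorem.

(iv) If $L_{a,b}$ misses $\overline{B^n}$ and $\kappa$ is rational, then \eqref{cos} vanishes for some $q$. If $L_{a,b}$ meets $B^n$ and $\langle a,b\rangle=1$, the two symmetries are simultaneously conjugate to $x\mapsto-x$ and $x_n\mapsto-x_n$. The function $x_n$ is odd under both. \qed

\section{Open questions and concluding remarks}

\begin{itemize}
\item We have not removed the logarithm in \eqref{log} for all rigid sets. Algebraicity enters only through \eqref{gap}, so the classification is exact whenever $\Gamma$ has a local spectral gap. Whether every dense subgroup has one is, to our knowledge, open already for $SO(3)$; see \cite{PS}.
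\item The eigenfunction in Theorem \ref{T:main}(iii)(c) cannot exist if $k=1$, by the maximum principle, or if all centers are exterior, by Theorem \ref{T:ext}. We do not know whether it occurs in other cases. Nor have we determined the exact range of injectivity for all sets of three or more centers that include an interior one.
\item By Theorem \ref{T:pair}(iii), a pair with irrational $\kappa$ loses at least one derivative. It loses exactly one if $\kappa$ is badly approximable, and no finite loss suffices if $\kappa$ is a Liouville number. Small denominators of a similar kind arise for sections of fixed radius \cite{R}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{A} M. Agranovsky, \emph{Injectivity of pairs of non-central Funk transforms}, arXiv:1912.05485.

\bibitem{AR1} M. Agranovsky and B. Rubin, \emph{Non-geodesic spherical Funk transforms with one and two centers}, arXiv:1904.11457.

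\bibitem{AR2} M. Agranovsky and B. Rubin, \emph{On two families of Funk-type transforms}, arXiv:1908.06794.

\bibitem{AL} A. Antonevich and A. Lebedev, \emph{Functional Differential Equations I: $C^*$-theory}, Longman, 1994.

\bibitem{BG} J. Bourgain and A. Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $SU(2)$}, Invent. Math. 171 (2008), 83--121.

\bibitem{BIS} R. Boutonnet, A. Ioana and A. Salehi Golsefidy, \emph{Local spectral gap in simple Lie groups and applications}, Invent. Math. 208 (2017), 715--802.

\bibitem{BO} U. Bunke and M. Olbrich, \emph{Regularity of invariant distributions}, arXiv:math/0103144.

\bibitem{CG} S. S. Chen and L. Greenberg, \emph{Hyperbolic spaces}, in: Contributions to Analysis, Academic Press, 1974, 49--87.

\bibitem{CI} K. Corlette and A. Iozzi, \emph{Limit sets of discrete groups of isometries of exotic hyperbolic spaces}, Trans. Amer. Math. Soc. 351 (1999), 1507--1530.

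\bibitem{DN} C. M. Dawson and M. A. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. 6 (2006), 81--95.

\bibitem{Do} D. Dolgopyat, \emph{On mixing properties of compact group extensions of hyperbolic systems}, Israel J. Math. 130 (2002), 157--205.

\bibitem{EP} M. L. Eaton and M. D. Perlman, \emph{Generating $O(n)$ with reflections}, Pacific J. Math. 73 (1977), 73--80.

\bibitem{H} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed., Amer. Math. Soc., 2008.

\bibitem{Mc} C. T. McMullen, \emph{Hausdorff dimension and conformal dynamics, III: Computation of dimension}, Amer. J. Math. 120 (1998), 691--721.

\bibitem{P} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem{PS} O. Pikhurko and K. Sakamoto, \emph{A zero-one law for the spectral gap property of pairs in $SU(2)$}, arXiv:2603.17869.

\bibitem{Q} M. Quellmalz, \emph{The Funk--Radon transform for hyperplane sections through a common point}, arXiv:1810.08105.

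\bibitem{R} B. Rubin, \emph{Generalized Minkowski--Funk transforms and small denominators on the sphere}, Fract. Calc. Appl. Anal. 3 (2000), 177--203.

\bibitem{St} R. S. Strichartz, \emph{$L^p$ estimates for Radon transforms in Euclidean and non-Euclidean spaces}, Duke Math. J. 48 (1981), 699--727.

\bibitem{S1} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\bibitem{S2} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984), 259--277.

\bibitem{S3} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem{VS} E. B. Vinberg and O. V. Shvartsman, \emph{Discrete groups of motions of spaces of constant curvature}, in: Geometry II, Encyclopaedia Math. Sci. 29, Springer, 1993.

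\bibitem{Z} R. J. Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
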